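# Scalar and spin polarizabilities of antitriplet and sextet heavy baryons at $\mathcal O(p^4)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two scalar and four spin polarizabilities of all spin-1/2 ground-state singly heavy baryons through $\mathcal O(p^4)$ in heavy baryon chiral perturbation theory. The antitriplet and both sextets are dynamical, and all mass splittings are kept. The antitriplet baryons acquire nonzero polarizabilities. The antitriplet–sextet coupling also raises the electric polarizabilities of the $\Xi_c'$ by factors of three to five, and makes the $\Sigma_c^+$ and $\Xi_c'^+$ diamagnetic at leading order. Every term enhanced by the small hyperfine splitting is fixed by on-shell transition moments, so the large fourth-order terms found earlier are absorbed into these moments. We also correct the sign of the dominant term in $\gamma_{M1M1}$ and several fourth-order terms of the existing sextet calculation. In the nucleon limit our formulas reproduce all four published $\mathcal O(p^4)$ spin polarizabilities.

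## I. INTRODUCTION

The response of a spin-1/2 hadron to a slowly varying electromagnetic field is described by two scalar and four spin polarizabilities [1]. For the nucleon, heavy baryon chiral perturbation theory (HBChPT) gives them at $\mathcal O(p^3)$ [2] and $\mathcal O(p^4)$ [3–5]. The leading effect of the $\Delta(1232)$ is also known [6].

For singly heavy baryons, the scalar polarizabilities were obtained at $\mathcal O(p^3)$ in Refs. [7,8]. Li, Liu and Chen [9] added the spin polarizabilities and the $\mathcal O(p^4)$ terms for the spin-1/2 sextet. To our knowledge theirs is the most complete calculation so far. It leaves two problems.

First, Refs. [7,9] decouple the antitriplet from the sextet. The $\Lambda_Q$ and $\Xi_Q$, which are most of the weakly decaying states, then have vanishing polarizabilities at $\mathcal O(p^3)$ [7]. But the splitting between these multiplets is close to the pion mass. The omitted channels produce poles and thresholds that no contact term can represent. The importance of such a threshold was recently shown for the $D^*$ meson [10].

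Second, the fourth-order magnetic terms of Ref. [9] are as large as the leading ones. They carry a factor $m/\delta$, where $m$ is a meson mass and $\delta$ the hyperfine splitting.

We address both problems by a complete $\mathcal O(p^4)$ calculation with all three multiplets. We use the proper-time and worldline representations of the meson propagator [11], the first of which was applied to chiral loops in constant fields in Ref. [12]. This makes the calculation short enough to give in full.

Section II sets up the theory. Section III states the results and their checks, Sec. IV evaluates them for charmed baryons, and Sec. V is a summary. The derivation is in the Appendix.

## II. FRAMEWORK

The two light quarks form either a flavor antitriplet $[q_1q_2]$ of spin 0 or a flavor sextet $\{q_1q_2\}$ of spin 1. With the heavy quark they give the spin-1/2 multiplets $\bar 3$ and $6$ and the spin-3/2 multiplet $6^*$. The external baryon $\xi$ is any member of $\bar3$ or $6$, with mass $M$ and charge $Q$.

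### A. Compton scattering

After removing the Born terms, the Breit-frame amplitude through third order in the photon energy is generated by [1]

$$
H=-2\pi\big[\alpha_E\mathbf E^2+\beta_M\mathbf B^2+\gamma_{E1E1}\,\boldsymbol\sigma\!\cdot\!(\mathbf E\times\dot{\mathbf E})+\gamma_{M1M1}\,\boldsymbol\sigma\!\cdot\!(\mathbf B\times\dot{\mathbf B})+2\gamma_{E1M2}\,\sigma_iB_{ij}E_j-2\gamma_{M1E2}\,\sigma_iE_{ij}B_j\big].\tag{1}
$$

Here $E_{ij}$ and $B_{ij}$ are the symmetrized gradients and $e^2=4\pi\alpha_{em}$. Charges and moments include the factor $e$. As in Ref. [9], the $t$-channel anomaly poles are not counted in the polarizabilities.

### B. Effective Lagrangians in HBChPT

Let $\mathbf T$ stand for the Pauli matrices $\boldsymbol\sigma$ ($\frac12\to\frac12$), the spin matrices $\mathbf J$ ($\frac32\to\frac32$), or the transition matrices $\mathbf S^\dagger$ ($\frac12\to\frac32$) and $\mathbf S$ ($\frac32\to\frac12$). The normalization is $S_iS_j^\dagger=\frac23\delta_{ij}-\frac i3\epsilon_{ijk}\sigma_k$.

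Let $\phi$ be a meson $\pi^\pm$ or $K^\pm$, with mass $m$ and charge $q=\pm e$. In the baryon rest frame, the terms of the chiral Lagrangian [13] that contribute are the kinetic terms and

$$
\begin{aligned}
\mathcal L={}&\sum\big[G_{na}\,\psi_a^\dagger T_i^\dagger\psi_n\,(D_i-q\lambda_{na}E_i)\phi+\text{H.c.}\big]+\sum\mu_{ba}\,\psi_b^\dagger\,\mathbf T\!\cdot\!\mathbf B\,\psi_a\\
&+\sum\big[\Theta_{r\xi}\,\psi_r^\dagger S_i^\dagger\sigma_jE_{ij}\psi_\xi+\text{H.c.}\big]+\psi_\xi^\dagger\psi_\xi\sum_{\pi,K}\big(h|D_t\phi|^2+h'm^2|\phi|^2\big)+\psi_\xi^\dagger\psi_\xi\,(a_E\mathbf E^2+a_M\mathbf B^2).
\end{aligned}\tag{2}
$$

$G_{na}$ is the coupling for $a\to n+\phi$. Recoil enters through the baryon kinetic energy and through the boosts $D_i\to D_i+v_iD_t$ and $\mathbf B\to\mathbf B-\mathbf v\times\mathbf E$. The velocity $\mathbf v$ is the mean of the baryon velocities on the two sides of a vertex.

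Mass splittings count as $\mathcal O(p)$. Through $\mathcal O(p^4)$ we then need:

- tree graphs with two $\mathcal O(p^2)$ vertices, or with one $\mathcal O(p^2)$ and one $\mathcal O(p^3)$ vertex;
- the $\mathcal O(p^4)$ contact terms $a_E$ and $a_M$;
- one-loop graphs with at most one $\mathcal O(p^2)$ vertex.

The $\mathcal O(p^2)$ vertices are the recoil terms, the magnetic moments, the mass terms, the two-meson terms and $\lambda$. Two-meson vertices that are odd in the meson charge do not contribute. Their two-photon tadpoles vanish by charge conjugation, and the induced meson current is proportional to $\partial^\mu F_{\mu\nu}=0$. The even ones reduce to $h$ and $h'$ by the meson equation of motion.

Two couplings in Eq. (2) do not appear in Ref. [9], although they enter at this order. The first is the $\mathcal O(p^3)$ electric quadrupole transition $\Theta$. The second is $\lambda$, the coupling to the axial field strength $F^-_{0i}$, which has an analogue in the $N\Delta$ sector [14]. Time reversal and hermiticity give $\lambda_{na}=-\lambda_{an}$. Hence $\lambda$ vanishes within a multiplet, and it vanishes between $6$ and $6^*$ in the heavy quark limit.

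Our results hold for arbitrary couplings. With heavy quark spin symmetry and flavor SU(3), the couplings are the matrix elements of

$$
\mathbf G=\frac{g\,\mathbf j\,(t_1+t_2)+\tilde g\,\mathbf V(t_1-t_2)}{\sqrt2F_\phi},\qquad
\boldsymbol\mu=(\mu_1+\mu_2)\,\mathbf j+(\mu_1-\mu_2)\mathbf V+\mu_Q\boldsymbol\sigma_Q .\tag{3}
$$

Here $\mathbf j=(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$ and $\mathbf V=(\boldsymbol\sigma_1-\boldsymbol\sigma_2)/2$. The operator $t_k$ changes the flavor of light quark $k$, for example $u\to d$ for $\pi^+$ emission. The quark moments in $\boldsymbol\mu$ are a model input. In the notation of Ref. [9], $g=3g_1/4$ and $\tilde g=\sqrt{3/2}\,|g_2|$. The spin matrix elements are given in Table I.

**Table I.** Coefficients of $\mathbf T$ in the spin operators of Eq. (3).

| | $\bar3\bar3$ | $\bar36$ | $\bar36^*$ | $66$ | $66^*$ | $6^*6^*$ |
|---|---|---|---|---|---|---|
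| $\mathbf j$ | 0 | 0 | 0 | $2/3$ | $-1/\sqrt3$ | $2/3$ |
| $\mathbf V$ | 0 | $1/\sqrt3$ | 1 | 0 | 0 | 0 |
| $\boldsymbol\sigma_Q$ | 1 | 0 | 0 | $-1/3$ | $2/\sqrt3$ | $2/3$ |

## III. ANALYTICAL EXPRESSIONS

The label $n$ denotes a channel $\xi\to n+\phi$, with $\Delta_n=M_n-M$. The label $r$ denotes a baryon reached from $\xi$ by one photon, with $\delta_r=M_r-M$. We set

$$
(\kappa_n,\rho_r,\eta)=\big(G_{n\xi}^2,\ \mu_{r\xi}^2,\ 1\big)\ \text{ for spin }\tfrac12,\qquad
(\kappa_n,\rho_r,\eta)=\big(\tfrac23G_{n\xi}^2,\ \tfrac23\mu_{r\xi}^2,\ -\tfrac12\big)\ \text{ for spin }\tfrac32.\tag{4}
$$

In all terms with a denominator $\delta_r$, the sum excludes $r=\xi$, and $\mu_{r\xi}$ and $\Theta_{r\xi}$ are the **physical on-shell** transition amplitudes.

Let $d=m^2-\Delta^2$ and $L=\arccos(\Delta/m)/\sqrt d$, continued with $\Delta\to\Delta-i0$. The loop functions are

$$
\begin{gathered}
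S_0=\frac{L}{8\pi^2},\qquad S_1=\frac{1-\Delta L}{8\pi^2d},\qquad N_1=-\frac{\ln(m/\Lambda)+1+\Delta L}{4\pi^2},\\
N_2=\frac{m^2L-\Delta}{4\pi^2d},\qquad N_3=\frac{2m^2+\Delta^2-3\Delta m^2L}{4\pi^2d^2},
\end{gathered}\tag{5}
$$

where $\Lambda$ is the renormalization scale. They are evaluated at $\Delta=\Delta_n$ unless another argument is shown.

### A. $\mathcal O(p^3)$ contributions

$$
\begin{aligned}
2\pi\alpha_E^{(3)}&=\sum_n\kappa q^2\Big(\frac{S_0}{12}+\frac{3N_2}{8}\Big),&
2\pi\beta_M^{(3)}&=\sum_n\frac{\kappa q^2S_0}{12}+\sum_r\frac{\rho}{\delta},\\
2\pi\gamma_{E1E1}^{(3)}&=-\sum_n\frac{\eta\kappa q^2(S_1+N_3)}{12},&
2\pi\gamma_{M1M1}^{(3)}&=-\sum_n\frac{\eta\kappa q^2S_1}{12}-\sum_r\frac{\eta\rho}{\delta^2},\\
2\pi\gamma_{E1M2}^{(3)}&=2\pi\gamma_{M1E2}^{(3)}=\sum_n\frac{\eta\kappa q^2S_1}{12}.
\end{aligned}\tag{6}
$$

These functional forms are known [6,7]. What is new at this order is the set of channels.

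### B. $\mathcal O(p^4)$ contributions

The fourth-order terms are

$$
\begin{aligned}
2\pi\alpha_E^{(4)}={}&-\sum_n\frac{\kappa}{48M}\big[q^2(23N_1-9\Delta N_2)+qQ(48N_1-36\Delta N_2)\big]-\sum_n\kappa q^2\lambda N_1+Y_++a_E,\\
2\pi\beta_M^{(4)}={}&-\sum_n\frac{47\kappa q^2N_1}{48M}+X_\beta+Y_-+a_M,\\
2\pi\gamma_{E1E1}^{(4)}={}&\sum_n\frac{\eta\kappa}{48M}\big[q^2(11N_2-2\Delta N_3)+qQ(22N_2-8\Delta N_3)\big]+\frac23\sum_n\eta\kappa q^2\lambda N_2+\sum_r\frac{\eta\rho}{2M\delta},\\
2\pi\gamma_{M1M1}^{(4)}={}&\sum_n\frac{11\eta\kappa q^2N_2}{48M}+X_{MM},\\
2\pi\gamma_{E1M2}^{(4)}={}&-\sum_n\frac{\eta\kappa(5q^2+2qQ)N_2}{48M}+\sum_r\frac{\eta\rho}{2M\delta},\\
2\pi\gamma_{M1E2}^{(4)}={}&-\sum_n\frac{3\eta\kappa q^2N_2}{48M}+X_{ME}-\sum_{r\in6^*}\frac{\mu_{r\xi}\Theta_{r\xi}}{\delta}.
\end{aligned}\tag{7}
$$

The tadpole terms are

$$
Y_\pm=\frac{e^2}{96\pi^2}\sum_{\pi,K}\Big(-h\ln\frac m\Lambda\pm h'\Big).\tag{8}
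$$

The $X$'s are the loops with one magnetic vertex. That vertex lies either outside or inside the loop, with the respective weights

$$
\mathcal A_{rn}=q\,\mu_{\xi r}G_{nr}G_{n\xi},\qquad \mathcal B_{n'n}=q\,G_{n'\xi}\,\mu_{n'n}G_{n\xi}.
$$

Here $r=\xi$ is included. With $\Delta_{\mathcal A}=\Delta_n-u\delta_r$ and $\Delta_{\mathcal B}=u\Delta_n+(1-u)\Delta_{n'}$,

$$
\begin{aligned}
X_\beta&=-\int_0^1\!du\Big[2\sum\mathcal A\,c_0(1-u)N_1(\Delta_{\mathcal A})+\sum\mathcal B\,c_0N_1(\Delta_{\mathcal B})\Big],\\
X_{MM}&=\int_0^1\!du\Big[\tfrac12\sum\mathcal A(c_3-c_2)(1-u)^2N_2(\Delta_{\mathcal A})-\tfrac14\sum\mathcal B(c_3-c_1)(2u-1)N_2(\Delta_{\mathcal B})\Big],\\
X_{ME}&=\int_0^1\!du\Big[\tfrac16\sum\mathcal A(c_2+c_3)(1-u)^2(1+2u)N_2(\Delta_{\mathcal A})-\tfrac1{12}\sum\mathcal B(c_1+c_3)N_2(\Delta_{\mathcal B})\Big].
\end{aligned}\tag{9}
$$

The $c_i$ are listed in Table II, for the spins $(j_r,j_n)$ in $\mathcal A$ and $(j_{n'},j_n)$ in $\mathcal B$.

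**Table II.** Coefficients in $T_aT_bT_c=ic_0\epsilon_{abc}+c_1\sigma_a\delta_{bc}+c_2\sigma_b\delta_{ac}+c_3\sigma_c\delta_{ab}$, between spin-1/2 states.

| Intermediate spins | Product | $c_0$ | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|---|---|
| $(\frac12,\frac12)$ | $\sigma_a\sigma_b\sigma_c$ | 1 | 1 | $-1$ | 1 |
| $(\frac12,\frac32)$ | $\sigma_aS_bS_c^\dagger$ | $-1/3$ | $2/3$ | $1/3$ | $-1/3$ |
| $(\frac32,\frac12)$ | $S_aS_b^\dagger\sigma_c$ | $-1/3$ | $-1/3$ | $1/3$ | $2/3$ |
| $(\frac32,\frac32)$ | $S_aJ_bS_c^\dagger$ | $5/6$ | $-1/6$ | $2/3$ | $-1/6$ |

Equations (6)–(9) are our main result. They have two immediate consequences.

*Low-energy constants.* The scale $\Lambda$ enters only through $N_1$ and $Y_\pm$, with coefficients independent of the mass splittings, and it is absorbed by $a_E$ and $a_M$. The spin polarizabilities are finite. Two of them, $\gamma_{M1M1}$ and $\gamma_{E1M2}$, depend only on masses, axial couplings and magnetic moments.

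*Small hyperfine splitting.* Away from meson thresholds, every loop term is analytic in $\delta=M_{6^*}-M_6$ at $\delta=0$. For a sextet baryon, through $\mathcal O(p^4)$,

$$
\beta_M=\frac{\rho}{2\pi\delta}+\mathcal O(\delta^0),\qquad \gamma_{M1M1}=+\frac{\rho}{4\pi\delta^2}+\mathcal O(\delta^0),\tag{10}
$$

where $\rho$ is the physical $6\to6^*$ transition strength. A correction of relative size $m/\Lambda_\chi$ to the pole, with $\Lambda_\chi$ the chiral scale, is just the loop correction to the transition moment; see Eq. (A15). It must not be added again when the physical moment is used. Dressed transition vertices are used in a similar way for the $\Delta(1232)$ [15].

### C. Checks and comparison with earlier results

*Nucleon limit.* Take one degenerate spin-1/2 channel with $\kappa=g_A^2/2F_\pi^2$ and $\lambda=0$. The proton has $q=e$ and the neutron $q=-e$. Measure charges in units of $e$ and moments in units of $e/2M$, and let $y=\pi m/4M$. In units of $\alpha_{em}g_A^2/(96\pi^2F_\pi^2m^2)$, Eqs. (6)–(9) give

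$$
\begin{aligned}
\gamma_{E1E1}&=-5+(11+22qQ)y,&\gamma_{M1M1}&=-1+(11+8q\mu_\xi)y,\\
\gamma_{E1M2}&=1-(5+2qQ)y,&\gamma_{M1E2}&=1-(3+4q\mu_n)y,
\end{aligned}\tag{11}
$$

where $\mu_n$ is the moment of the intermediate nucleon. In the same units, with $\mu_{s,v}$ the isoscalar and isovector moments, Eq. (5) of Ref. [4] reads

$$
\begin{aligned}
\gamma_1&=4-(16+10\tau_3)y,&\gamma_2&=2-(14+2\mu_v+6\mu_s\tau_3)y,\\
\gamma_3&=1-(6+\tau_3)y,&\gamma_4&=-1+(11+4\mu_v+4\mu_s\tau_3)y.
\end{aligned}
$$

The two bases are related by $\gamma_{E1E1}=-\gamma_1-\gamma_3$, $\gamma_{M1M1}=\gamma_4$, $\gamma_{E1M2}=\gamma_3$ and $\gamma_{M1E2}=\gamma_2+\gamma_4$. The results agree term by term.

The nucleon Lagrangian also contains $h=-g_A^2/(4MF_\pi^2)$ from recoil. Including it, the coefficients of $e^2g_A^2\ln m/(96\pi^3F_\pi^2M)$ are $3+6Q$ in $\alpha_E$ and $6+3\mu_s\tau_3$ in $\beta_M$, as in Ref. [3].

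*Threshold limit.* This tests the terms proportional to $\Delta$. As $\Delta\to-m$, the most singular parts of $\alpha_E$ and $\gamma_{E1E1}$ in Eqs. (6) and (7) carry the factor $(q-Qm/M)^2(1-m/2M)$, to first order in $1/M$. Two-body quantum mechanics requires exactly this. The dipole charge is $q-Qm/M$. The reduced mass enters to the power $3/2$ and gives $1-3m/2M$. The two boosted vertices give $1+m/M$.

*Heavy quark limit.* For an antitriplet baryon, Table I gives $\sum\eta\kappa=\sum\eta\rho=0$ within each degenerate $(6,6^*)$ pair. The sums in $X_{MM}$ and $X_{ME}$ cancel too. For example, the four sextet values of $\mathcal A(c_3-c_2)$ are in the ratio $4:2:-1:-5$. All four spin polarizabilities therefore vanish, as they must for a spinless light cloud.

*Comparison with Ref. [9].* With the antitriplet removed, we reproduce its $\mathcal O(p^3)$ loops. For spin-1/2 intermediate states we also reproduce its $1/M$ logarithms in $\alpha_E$ and $\beta_M$. We disagree on three points, each of which is settled by an independent result.

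1. Ref. [9] has the $6^*$ pole in $\gamma_{M1M1}$ with the sign opposite to Eq. (10). A spin-3/2 M1 excitation has $\sigma_{3/2}=3\sigma_{1/2}$. The sum rule $\gamma_0=\frac1{4\pi^2}\int d\omega\,(\sigma_{1/2}-\sigma_{3/2})/\omega^3$ [16], with $\gamma_0=-\gamma_{M1M1}$ for such a pole, then requires the positive sign. Equation (50) of Ref. [6] also has the positive sign.
2. Ref. [9] weights the magnetic loops with flavor factors that are even in the meson charge. Only one photon attaches to the meson in these graphs, so they are odd in $q$, as Eq. (11) confirms.
3. The recoil terms of $\gamma_{E1E1}$ and $\gamma_{E1M2}$ differ. In the latter, Ref. [9] has $-3+2Q$ where we have $-5-2qQ$. For $Q=0$ this must equal the neutron coefficient of Ref. [4], which is $-5$.

## IV. NUMERICAL RESULTS AND DISCUSSION

We take $g=\tilde g=0.65$, which corresponds to the axial couplings of Ref. [9]. The meson parameters are $(F_\pi,F_K)=(92.4,113)$ MeV and $(m_\pi,m_K)=(139.57,493.68)$ MeV. The constituent masses of Ref. [10] give

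$$(\mu_u,\mu_d,\mu_s,\mu_c)=(1.862,-0.931,-0.579,0.377)\,\mu_N .$$

Relative to $M_{\Lambda_c}=2286.5$ MeV, the $\Sigma_c,\Xi_c,\Sigma_c^*,\Xi_c',\Xi_c^*,\Omega_c,\Omega_c^*$ lie at $167,183,232,292,359,409,480$ MeV. We neglect $\Xi_c$–$\Xi_c'$ mixing. The numbers below are central values, obtained by evaluating Eqs. (5)–(9) by hand.

**Table III.** Charmed baryon polarizabilities. Scalar ones are in $10^{-4}\,\mathrm{fm}^3$ and spin ones in $10^{-4}\,\mathrm{fm}^4$. The last column is through $\mathcal O(p^4)$, and the others are at $\mathcal O(p^3)$.

| | $\alpha_E$ | $\alpha_E$ of Ref. [9] | $\beta_M$ | $\gamma_{M1M1}$ | $\gamma_{E1M2}$ |
|---|---|---|---|---|---|
| $\Lambda_c^+$ | 5.0 | – | 12.9 | $-2.9$ | 0.08 |
| $\Xi_c^+$ | 3.3 | – | 13.4 | $-6.5$ | 0.10 |
| $\Xi_c^0$ | 2.0 | – | 0.5 | $-0.15$ | 0.01 |
| $\Sigma_c^{++}$ | $4.0-13.3i$ | 4.70 | $10.0+0.7i$ | $14.3+2.6i$ | $0.02-2.06i$ |
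| $\Sigma_c^+$ | 8.2 | 8.22 | $-4.1$ | $-6.3$ | 0.15 |
| $\Sigma_c^0$ | $3.0-13.3i$ | 3.91 | $7.7+0.7i$ | $11.0+2.6i$ | $0.10-2.31i$ |
| $\Xi_c'^+$ | 11.6 | 3.54 | $-4.9$ | $-11.2$ | 0.67 |
| $\Xi_c'^0$ | 11.0 | 2.35 | 5.9 | 6.6 | 0.87 |
| $\Omega_c^0$ | 2.0 | 0.79 | 3.8 | 5.0 | $-0.05$ |

Table III shows four effects of the antitriplet–sextet coupling.

- The $\Lambda_c^+$ and $\Xi_c^+$ are strongly paramagnetic, because of their M1 transitions to the sextets.
- The same transitions run downward from the $\Sigma_c^+$ and $\Xi_c'^+$ and make their $\beta_M$ negative.
- The $\Xi_c\pi$ threshold lies about 30 MeV above the $\Xi_c'$. It supplies about 70% of the $\alpha_E$ of that state.
- The $\Lambda_c\pi^\pm$ channels are open for the $\Sigma_c^{++}$ and $\Sigma_c^0$. The imaginary parts describe how the field changes their widths.

Table IV gives all four spin polarizabilities through $\mathcal O(p^4)$ for one weakly decaying member of each multiplet.

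**Table IV.** Spin polarizabilities in $10^{-4}\,\mathrm{fm}^4$, for $\lambda=\Theta=0$. The $1/M$ row includes the recoil correction to the poles.

| | $\gamma_{E1E1}$ | $\gamma_{M1M1}$ | $\gamma_{E1M2}$ | $\gamma_{M1E2}$ |
|---|---|---|---|---|
| $\Lambda_c^+$, $\mathcal O(p^3)$ | $-0.12$ | $-2.85$ | 0.03 | 0.03 |
| $1/M$ terms | 0.08 | 0.02 | 0.05 | 0.00 |
| magnetic loops | 0 | 0.00 | 0 | $-0.02$ |
| **total** | $-0.05$ | $-2.83$ | 0.08 | 0.01 |
| $\Omega_c^0$, $\mathcal O(p^3)$ | $-0.32$ | 5.02 | 0.04 | 0.04 |
| $1/M$ terms | 0.01 | 0.06 | $-0.10$ | $-0.02$ |
| magnetic loops | 0 | 0.06 | 0 | 0.10 |
| **total** | $-0.31$ | 5.14 | $-0.05$ | 0.13 |
| $\Omega_c^0$, Ref. [9] | $-0.06$ | $-5.39$ | 0.01 | $-0.06$ |

The fourth-order correction to $\gamma_{M1M1}(\Omega_c^0)$ is $+0.12$, or about 2%. In Ref. [9] it is $-2.67$, or about 100%. The two leading terms differ in size because the input moments differ. For the three small spin polarizabilities, the corrections are of order $0.1$ and can exceed the leading terms.

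These numbers have several limitations.

- The loops inherit an uncertainty of about 20% from $g^2$.
- The poles scale with the squares of the quark-model moments. For the antitriplet, $\gamma_{M1M1}$ is a difference of two poles and is sensitive to $1/m_c$ corrections to those moments.
- The constants $\lambda$ and $\Theta$ are not determined here. A coupling $\lambda_{6\bar3}=1\ \mathrm{GeV}^{-1}$ shifts $\gamma_{E1E1}$ by $+0.11$ for the $\Lambda_c^+$ and by $-0.29$ for the $\Omega_c^0$.
- The contact terms $a_E$ and $a_M$ are unknown, so we quote no fourth-order values for $\alpha_E$ and $\beta_M$.

The formulas apply to bottom baryons with the corresponding masses, charges and moments. Equation (10) then shows that the large negative values of $\gamma_{M1M1}$ listed in Ref. [9] for the $\Sigma_b^-$, $\Xi_b'^-$ and $\Omega_b^-$ have the wrong sign.

## V. SUMMARY

We have obtained all six polarizabilities of the spin-1/2 antitriplet and sextet heavy baryons through $\mathcal O(p^4)$, with all couplings among $\bar3$, $6$ and $6^*$ and with arbitrary mass splittings. This extends the sextet result of Ref. [9], supplies two couplings missing from it, and corrects its spin and magnetic terms. All enhancement by the hyperfine splitting resides in pole terms with physical residues. The polarizabilities $\gamma_{M1M1}$ and $\gamma_{E1M2}$ need no new constants at this order, which makes them suitable for comparison with lattice QCD.

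## APPENDIX: FULL AMPLITUDE

### 1. Conventions and loop integrals

We use Euclidean time $\tau=it$, with a prime for $\partial_\tau$ on fields and paths. Put $\boldsymbol{\mathcal E}=i\mathbf E$, so that $F_{4i}=\mathcal E_i$. The free Maxwell equations give

$$
\partial_j\mathcal E_k=\mathcal E_{jk}+\tfrac12\epsilon_{jkl}B_l',\qquad \partial_jB_k=B_{jk}+\tfrac12\epsilon_{jkl}\mathcal E_l'.\tag{A1}
$$

Define

$$
O_E=\boldsymbol\sigma\!\cdot\!(\boldsymbol{\mathcal E}\times\boldsymbol{\mathcal E}'),\quad O_M=\boldsymbol\sigma\!\cdot\!(\mathbf B\times\mathbf B'),\quad O_{ME}=\sigma_i\mathcal E_{ij}B_j,\quad O_{EM}=\sigma_iB_{ij}\mathcal E_j .
$$

By Eq. (A1),

$$O_C\equiv\boldsymbol\sigma\cdot\nabla\times(\boldsymbol{\mathcal E}\times\mathbf B)=O_{ME}-O_{EM}+\tfrac12(O_E-O_M).$$

Equation (1) becomes

$$
-\frac H{2\pi}=-\alpha_E\mathcal E^2+\beta_MB^2+i\big(-\gamma_{E1E1}O_E+\gamma_{M1M1}O_M-2\gamma_{E1M2}O_{EM}+2\gamma_{M1E2}O_{ME}\big).\tag{A2}
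$$

All loops reduce to the integrals

$$
\langle f\rangle=\int_0^\infty\! d\tau\,e^{-\Delta\tau}\int_0^\infty\!\frac{ds}{(4\pi s)^2}\,e^{-m^2s-\tau^2/4s}f(s,\tau).\tag{A3}
$$

We write $N_k=\langle\tau^k\rangle$ and $S_k=\langle s\tau^k\rangle$. They are derivatives with respect to $-\Delta$ and $-m^2$ of

$$N_0=\frac1{4\pi^2}\int_m d\omega\,\frac{\sqrt{\omega^2-m^2}}{\omega+\Delta}.$$

The substitution $\omega=m\cosh\varphi$ gives Eq. (5), because $L=\int_0^\infty d\varphi/(m\cosh\varphi+\Delta)$. A change of regulator only adds a constant to $N_1$ in Eq. (5). Integration by parts in $\tau$ gives

$$
\langle\tau^3/s\rangle=4N_1-2\Delta N_2,\qquad\langle\tau^4/s\rangle=6N_2-2\Delta N_3.\tag{A4}
$$

### 2. Meson propagator and static loops

The meson is emitted at $y$ and absorbed at $x$. Let $z=x-y$, $z_4=\tau$ and $X=(x+y)/2$. Let $\Phi=\int_y^xA\cdot dx$ along the straight chord. In this Appendix $g$ denotes the Gaussian $e^{-z^2/4s}$. Write the propagator as

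$$e^{iq\Phi}\int \frac{ds}{(4\pi s)^{2}}\,e^{-m^2s}\,g\,(1+K).$$

Commuting the covariant derivatives through $e^{iq\Phi}$ turns them into $\partial_x+iqa$ and $\partial_y+iqb$, where

$$
\{a_\mu,b_\mu\}=\int_0^1\!du\,\{u,1-u\}\,F_{\mu\nu}(y+uz)z_\nu=\tfrac12f_\mu\pm\tfrac1{12}(z\!\cdot\!\partial_X)f_\mu+\dots,\qquad f_\mu=F_{\mu\nu}(X)z_\nu .
$$

For a free field, $z\cdot a=\partial_x\cdot a=0$. The heat equation therefore gives no term in $K$ at first order in $q$. At second order it reads $(\partial_s+z\cdot\partial_x/s-\partial_x^2)K=-q^2a^2$. Its solution, up to terms with two field derivatives, is

$$
K=-\frac{q^2}{12}\big(s^2F^2+sf^2\big),\qquad F^2=F_{\mu\nu}F_{\mu\nu}(X)=2(B^2+\mathcal E^2).\tag{A5}
$$

This is checked by substitution, using $\partial_\mu(F_{\rho\mu}F_{\rho\nu})=\frac14\partial_\nu F^2$.

Define

$$\mathcal G_{\mu\nu}=(\partial_x+iqa)_\mu(\partial_y+iqb)_\nu\,[g(1+K)],\qquad \mathcal G_\sigma=\sigma_k\epsilon_{ijk}\mathcal G_{ij}.$$

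The spin sum in a channel is $\kappa(\delta_{ij}+i\eta\epsilon_{ijk}\sigma_k)$. A static baryon has $\mathbf z=0$, so the channel contributes

$$
-H=\kappa\,\big\langle g^{-1}(\mathcal G_{ii}+i\eta\,\mathcal G_\sigma)\big\rangle .\tag{A6}
$$

At second order in $q$, and for any $\mathbf z$,

$$
\mathcal G_{ii}=-\nabla_z^2(gK)-\tfrac14q^2g\,\mathbf f^2,\qquad
\mathcal G_\sigma=\sigma_k\epsilon_{ijk}\partial_{X_j}\partial_{z_i}(gK)+\tfrac1{12}q^2g\,\boldsymbol\sigma\!\cdot\![\mathbf f\times(z\!\cdot\!\partial_X)\mathbf f].\tag{A7}
$$

Here $\mathbf f=\mathbf z\times\mathbf B-\tau\boldsymbol{\mathcal E}$ and $f_4=\mathbf z\cdot\boldsymbol{\mathcal E}$. At $\mathbf z=0$ we need

$$\nabla_z^2K=-\frac{q^2s}{6}(\mathcal E^2+2B^2),\qquad \nabla_zK=-\frac{q^2s\tau}{6}\,\boldsymbol{\mathcal E}\times\mathbf B .$$

Then

$$
\mathcal G_{ii}=q^2g\Big[\frac{s}{12}B^2-\Big(\frac s{12}+\frac{3\tau^2}8\Big)\mathcal E^2\Big],\qquad
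\mathcal G_\sigma=q^2g\Big[\frac{s\tau}6O_C+\frac{\tau^3}{12}O_E\Big].\tag{A8}
$$

Comparison with Eq. (A2) gives the loop terms of Eq. (6).

The coupling $\lambda$ adds $\lambda W_{ij}$ to $\mathcal G_{ij}$, where $W_{ij}=-q^2g\,[\mathcal E_i(x)b_j+a_i\mathcal E_j(y)]$. Expanding about $X$,

$$
W_{ii}=q^2g\,\tau\mathcal E^2,\qquad W_\sigma=-\tfrac23q^2g\,\tau^2O_E.\tag{A9}
$$

These give the $\lambda$ terms of Eq. (7).

For the tadpoles we set $z=0$ in the propagator and in $-\mathcal G_{44}$. The expectation values of $m^2|\phi|^2$ and $|D_t\phi|^2$ are $q^2(\mathbf E^2-\mathbf B^2)/96\pi^2$ and $-q^2(\mathbf E^2+\mathbf B^2)\ln(m/\Lambda)/96\pi^2$. This is Eq. (8).

We also need the first-order term at $\mathbf z=0$, which is $iqg\,\partial_{x_i}b_j$. Using Eq. (A1) and integrating the $B'$ term by parts in $u$,

$$
\mathcal G^{(1)}_{ij}=-iqg\int_0^1du\,\big[\tfrac12\epsilon_{ijk}B_k+u(1-u)\tau\,\mathcal E_{ij}\big]_{y+uz}.\tag{A10}
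$$

### 3. Recoil

Let the baryon follow a path $\mathbf R(\tau)$. Charge conservation splits the electromagnetic phase into two parts. One is the charge $Q$ along the whole path. The other is the charge $q$ around the closed meson–baryon loop.

If $\boldsymbol\zeta$ is the displacement of the path from the chord, the closed loop gains the factor $e^{iq\Omega}$, with $\Omega=\int d\tau\,\boldsymbol\zeta\cdot\boldsymbol{\mathcal E}$. The vertices become $D_i-v_iD_4$, where $\mathbf v=\mathbf R'$.

At order $1/M$ the path is Gaussian. It has the free covariance, and its mean obeys $\mathbf R''=iQ\boldsymbol{\mathcal E}/M$. The fluctuation and the mean each enter first at order $1/M$, so their effects add.

**Fluctuations.** Each component of $\mathbf z$ has variance $\tau/M$, and $\boldsymbol\zeta$ is an independent Brownian bridge. Thus $\Omega$ has variance $\tau^3\mathcal E^2/12M$. Its mean vanishes, including the term quadratic in $\boldsymbol\zeta$, because $\nabla\cdot\mathbf E=0$.

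In the Breit frame the external velocities at $x$ and $y$ are $-\nabla_X/2M$ and $+\nabla_X/2M$. By momentum conservation, the internal velocities exceed these by $\mathbf D_x/M$ and $-\mathbf D_y/M$. Commuting $D_i$ past $D_4$ produces $W_{ij}$. Altogether,

$$
M\,\delta\mathcal G_{ij}=\frac\tau2\nabla_z^2\mathcal G_{ij}-\frac{q^2\tau^3\mathcal E^2}{24}\frac{g\,\delta_{ij}}{2s}+\frac12\big(\partial_{X_i}\mathcal G_{4j}-\partial_{X_j}\mathcal G_{i4}\big)-\partial_\tau\mathcal G_{ij}-\frac12W_{ij}.\tag{A11}
$$

For the first term we apply to Eq. (A7) the following identities, valid at $\mathbf z=0$:

$$
\begin{gathered}
\nabla_z^4(gK)=g\Big(\frac{15K}{4s^2}-\frac{5\nabla_z^2K}{s}\Big),\qquad
\nabla_z^2\partial_{z_i}(gK)=-\frac{5g}{2s}\partial_{z_i}K,\qquad \nabla_z^2\mathbf f^2=4B^2,\\
\nabla_z^2\,\boldsymbol\sigma\!\cdot\![\mathbf f\times(z\!\cdot\!\partial_X)\mathbf f]=\tau(3O_M+2O_{ME}-2O_E).
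\end{gathered}
$$

For the third term we use $\mathcal G_{4j}=\mathcal G_{j4}=\frac16q^2s\,\partial_\tau(\tau g)\,(\boldsymbol{\mathcal E}\times\mathbf B)_j$. In units of $q^2g$, the five terms of Eq. (A11) are:

| Term | $M\delta\mathcal G_{ii}$ | $M\delta\mathcal G_\sigma$ |
|---|---|---|
| 1 | $-\frac{49\tau}{48}B^2+\big(\frac{11\tau^3}{32s}-\frac{5\tau}{48}\big)\mathcal E^2$ | $\frac{\tau^2}{24}(3O_M+2O_{ME}-2O_E-5O_C)-\frac{\tau^4}{16s}O_E$ |
| 2 | $-\frac{\tau^3}{16s}\mathcal E^2$ | 0 |
| 3 | 0 | $\big(\frac s6-\frac{\tau^2}{12}\big)O_C$ |
| 4 | $\frac\tau{24}B^2+\big(\frac{17\tau}{24}-\frac{3\tau^3}{16s}\big)\mathcal E^2$ | $-\big(\frac s6-\frac{\tau^2}{12}\big)O_C+\big(\frac{\tau^4}{24s}-\frac{\tau^2}4\big)O_E$ |
| 5 | $-\frac\tau2\mathcal E^2$ | $\frac{\tau^2}3O_E$ |
| Sum | $-\frac{47\tau}{48}B^2+\big(\frac{5\tau}{48}+\frac{3\tau^3}{32s}\big)\mathcal E^2$ | $\frac{\tau^2}{48}(11O_M-5O_E+10O_{EM}-6O_{ME})-\frac{\tau^4}{48s}O_E$ |

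With Eqs. (A2), (A4) and (A6), the sums give the $q^2/M$ terms of Eq. (7).

**Mean acceleration.** Let $\mathbf w=iQ\boldsymbol{\mathcal E}/M$. We work in the rest frame of the chord and measure the time $\theta$ from its midpoint. Then

$$\boldsymbol\zeta=\Big(\frac{\mathbf w}2+\frac{\theta\,\mathbf w'}6\Big)\Big(\theta^2-\frac{\tau^2}4\Big),\qquad \mathbf v_{x,y}=\pm\frac{\tau\mathbf w}2+\frac{\tau^2\mathbf w'}{12}.$$

There are three contributions, which we quote in units of $qQg/M$.

(i) The flux $\Omega=-\tau^3\mathbf w\cdot\boldsymbol{\mathcal E}/12$ gives $\delta\mathcal G_{ii}=\tau^3\mathcal E^2/8s$.

(ii) The vertices give $\delta\mathcal G_{ij}=-iq\,[v_{x,i}\,\partial_{x_4}(b_jg)+v_{y,j}\,\partial_{y_4}(a_ig)]$. The derivatives are

$$
\partial_{x_4}(\mathbf bg),\ \ \partial_{y_4}(\mathbf ag)\ =\ \mp g\Big(\frac12-\frac{\tau^2}{4s}\Big)\boldsymbol{\mathcal E}-g\Big(\frac\tau{12}+\frac{\tau^3}{24s}\Big)\boldsymbol{\mathcal E}'.
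$$

Hence $\delta\mathcal G_{ii}=(\tau^3/4s-\tau/2)\mathcal E^2$ and $\delta\mathcal G_\sigma=-\tau^4O_E/12s$.

(iii) Equation (A10) gives $\mathcal G^{(1)}_\sigma=-iqg\,\boldsymbol\sigma\cdot\bar{\mathbf B}$, where $\bar{\mathbf B}$ is the average along the chord. The average of the rest-frame field $\mathbf B-\mathbf v\times\boldsymbol{\mathcal E}$ along the actual path only renormalizes the magnetic moment in the Born term. The chord average exceeds it by $\frac{\tau^2}{12}[(\mathbf w\cdot\nabla)\mathbf B+\mathbf w\times\boldsymbol{\mathcal E}']$. This leaves $\delta\mathcal G_\sigma=\frac{\tau^2}{12}(O_{EM}+\frac12O_E)$.

The sum of (i)–(iii) is

$$
\delta\mathcal G_{ii}=\frac{qQg}M\Big(\frac{3\tau^3}{8s}-\frac\tau2\Big)\mathcal E^2,\qquad
\delta\mathcal G_\sigma=\frac{qQg}M\Big[\frac{\tau^2}{12}O_{EM}+\Big(\frac{\tau^2}{24}-\frac{\tau^4}{12s}\Big)O_E\Big].\tag{A12}
$$

This gives the $qQ/M$ terms of Eq. (7).

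### 4. Pole graphs

An intermediate baryon $r$ contributes

$$-H=\rho\int d\tau\,e^{-\delta\tau}(\delta_{ij}+i\eta\epsilon_{ijk}\sigma_k)\,\tilde B_i(x)\tilde B_j(y),\qquad \tilde{\mathbf B}=\mathbf B-\mathbf v\times\boldsymbol{\mathcal E}.$$

The vertex velocities found above are now $\mathbf v_x=-\nabla_y/2M$ and $\mathbf v_y=\nabla_x/2M$. The trace part is $B^2$. The spin part is $-\tau O_M-\sigma_k\mathcal E_j\partial_kB_j/M$. Therefore

$$
-H=\frac\rho\delta B^2-i\eta\rho\Big[\frac{O_M}{\delta^2}+\frac{O_{EM}+\frac12O_E}{M\delta}\Big].\tag{A13}
$$

By the third row of Table II, the M1–E2 interference adds $2\mu_{r\xi}\Theta_{r\xi}\,\sigma_iE_{ij}B_j/\delta$ to $-H$. An M1 vertex with a time derivative shifts the on-shell moment and the constant $a_M$, and does nothing else. This accounts for all pole terms in Eqs. (6) and (7).

### 5. Loops with a magnetic vertex

Here the meson line carries one photon and is given by Eq. (A10). The spin algebra is that of Table II.

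**Vertex inside the loop.** Let it act a time $u\tau$ after the emission. The baryon propagators give $e^{-\Delta_{\mathcal B}\tau}$, so

$$
-H=\mathcal B\int_0^1\!du\,\Big\langle\tau\Big[-c_0B^2+\frac i2(c_3-c_1)\,\boldsymbol\sigma\!\cdot\!\big(\mathbf B(u\tau)\times\bar{\mathbf B}\big)+\frac\tau6(c_1+c_3)\sigma_iE_{ij}B_j\Big]\Big\rangle_{\Delta_{\mathcal B}}.
$$

Since $\mathbf B(u\tau)\times\bar{\mathbf B}=-(u-\frac12)\tau\,\mathbf B\times\mathbf B'$, this gives the $\mathcal B$ terms of Eq. (9).

**Vertex outside the loop.** Let the loop absorb the energy $\omega$ and turn $\xi$ into $r$. Then

$$
-H=\frac{\mathcal A}{\delta_r-\omega}\Big\{P(\omega)\Big[c_0\delta_{kl}+\frac i2(c_3-c_2)\epsilon_{klm}\sigma_m\Big]B_k(-\omega)B_l(\omega)+\tilde P(\omega)(c_2+c_3)\,\sigma_iE_{ij}(\omega)B_j(-\omega)\Big\},\tag{A14}
$$

where

$$P(\omega)=\int_0^1du\,N_0(\Delta_n-u\omega),\qquad \tilde P(\omega)=\int_0^1du\,u(1-u)N_1(\Delta_n-u\omega).$$

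We separate the pole:

$$
\frac{P(\omega)}{\delta_r-\omega}=\frac{P(\delta_r)}{\delta_r-\omega}-\frac{P(\omega)-P(\delta_r)}{\omega-\delta_r},\tag{A15}
$$

and likewise for $\tilde P$. The first term is the loop correction to the on-shell $\mu_{r\xi}$ or $\Theta_{r\xi}$, which Sec. 4 of this Appendix already contains. For $r=\xi$ it belongs to the Born term. It holds the entire singularity at $\delta_r\to0$.

The remainders are regular:

$$
\begin{aligned}
\frac{P(\omega)-P(\delta_r)}{\omega-\delta_r}&=\int_0^1\!du\Big[(1-u)N_1(\Delta_{\mathcal A})+\frac\omega2(1-u)^2N_2(\Delta_{\mathcal A})\Big]+\mathcal O(\omega^2),\\
\frac{\tilde P(\omega)-\tilde P(\delta_r)}{\omega-\delta_r}&=\frac16\int_0^1\!du\,(1-u)^2(1+2u)N_2(\Delta_{\mathcal A})+\mathcal O(\omega).
\end{aligned}
$$

In Eq. (A14), $\omega\mathbf B(\omega)=-\mathbf B'(\omega)$. The opposite time ordering doubles the result. This gives the $\mathcal A$ terms of Eq. (9) and completes the derivation.
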